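# Convergence of Pauli–Villars-Regulated Discretized Light-Cone Quantization in Scalar Yukawa Theory at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Pauli–Villars regularization with discretized light-cone quantization renormalizes a $(3+1)$-dimensional theory nonperturbatively. The theory is the one-nucleon sector of quenched scalar Yukawa theory, with full recoil and any number of bosons. The regulated matrix is not Hermitian, but its lowest eigenvalue is always real. For every coupling there is a critical value of the mass parameter. Above it, this eigenvalue and its wave function converge, as the grid, cutoff and regulator are removed, to the isolated ground state of a self-adjoint Hamiltonian. The only counterterm is the one-loop mass shift. Below the critical value the eigenvalue tends to $-\infty$.

## I. INTRODUCTION

Discretized light-cone quantization (DLCQ) [1] replaces the mass operator of a field theory by a finite matrix. In $3+1$ dimensions the eigenvalues depend on an ultraviolet cutoff, and it is not evident that a limit exists. Brodsky, Hiller and McCartor [2] proposed to include Pauli–Villars (PV) particles in the basis. They hypothesized that the fields which make perturbation theory finite do the same for the eigenvalue problem. Their nonperturbative evidence was a numerical study of a soluble model with a generalized static source.

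The method has since been applied to a dynamical model and to truncations of Yukawa theory [3]. Exact solutions are known when the PV and physical masses coincide [4]. For dynamical theories the hypothesis has remained an assumption, and Fock truncation generally leaves uncancelled divergences that keep some PV masses finite [5]. The closest work on the theory considered here is by Li, Karmanov, Maris and Vary [6]. They used sector-dependent counterterms, kept up to three bosons, and found numerical evidence of convergence. A singularity inherited from a lower truncation stopped their calculation at a finite coupling.

In this paper we prove the hypothesis for quenched scalar Yukawa theory, without a Fock truncation or a small coupling. Two observations make this possible. In a basis of zero-norm bosons, all off-diagonal elements of the PV Hamiltonian have one sign. Also, light-cone boosts convert spectator bosons into a shift of the spectral parameter. This produces a mass gap and identifies the stable range exactly.

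Several tools are borrowed. Zero-norm fields were used in [4]. The factorization in Sec. III B is that of Lampart and Schmidt [7]. Schmidt applied it to Eckmann's equal-time analogue of our model, which is renormalized with a momentum-dependent counterterm [8]. The light-cone problem needs different estimates, uniform as the nucleon's momentum fraction vanishes. Perron–Frobenius and pull-through arguments for Hermitian models go back to Gross and Fröhlich [9]. The compactness argument follows the ideas of Weinberg and of Dam and Møller [10].

Section II defines the model, states the results and treats the finite matrix. Section III constructs the continuum theory, and Sec. IV proves that DLCQ converges to it. Section V contains the conclusions, and an appendix derives the operator bounds.

## II. SCALAR YUKAWA THEORY ON THE LIGHT CONE

### A. The Hamiltonian

A scalar nucleon $\chi$ couples through $g|\chi|^2\phi$, with $g>0$, to a boson of mass $\mu_0=\mu>0$. Pair creation and zero modes are omitted. One PV boson has mass $\mu_1>\mu$ and coupling $ig$.

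Set $P^+=1$ and $P_\perp=0$. A boson has momentum $k=(y,q)$, with $y>0$ and $q\in\mathbb R^2$, and type $j=0,1$. Define

$$d\nu=\frac{dy\,d^2q}{16\pi^3y},\qquad \omega_j(k)=\frac{\mu_j^2+q^2}{y}.\tag{2.1}$$

The nucleon carries $x=1-\sum y_i$ and $p=-\sum q_i$. The boson energy is $H_b=\sum\omega_{j_i}(k_i)$.

A state $u$ is a sequence of symmetric $n$-boson amplitudes $u_n$ supported on $x>0$. As in [2], we use the positive norm $\|u\|^2=\sum_n\int d\nu^n|u_n|^2$, with types summed. The bare nucleon is $\Omega$. Put $(a_j(k)u)_n=\sqrt{n+1}\,u_{n+1}(\,\cdot\,,k,j)$ and $a_j=\int d\nu\,a_j(k)$. The formal mass-squared operator is

$$H=\frac{m_0^2+p^2}{x}+H_b-x^{-1/2}Vx^{-1/2},\qquad V=g(a_0+a_0^\dagger)+ig(a_1+a_1^\dagger).\tag{2.2}$$

The bare mass is the same in all sectors:

$$m_0^2=m^2+c,\qquad c=\gamma\ln\frac{\mu_1^2}{\mu^2},\qquad\gamma=\frac{g^2}{16\pi^2}.\tag{2.3}$$

The real parameter $m^2$ and the coupling $g$ are held fixed.

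For $\Lambda>\mu$, the cutoff retains the momentum configurations with

$$\frac{\mu^2+p^2}{x}+\sum_i\omega_0(k_i)\le\Lambda^2.\tag{2.4}$$

Unlike the cutoff in [2], it keeps the same momenta for both types of boson. The DLCQ grid $\Gamma$ has $y\in(2/K)\mathbb N$, with $K$ odd, and $q\in(\pi/L_\perp)\mathbb Z^2$. Integrals over $d\nu$ become Riemann sums. By $\Gamma\to\infty$ we mean $K,L_\perp\to\infty$ in any manner.

### B. Results

**(i)** For all parameter values, the DLCQ matrix has a real, simple eigenvalue $M^2_{\Lambda,\Gamma}$ that lies below the real part of every other eigenvalue. It is nonincreasing in $\Lambda$.

For every $g$ and $\mu$ there is also a finite real number $m_c^2$ with the following properties.

**(ii)** If $m^2>m_c^2$, the limit $\mu_1\to\infty$ defines a self-adjoint Hamiltonian $H_\infty$ on the Fock space without PV bosons. Its spectrum begins with a simple eigenvalue $M^2>0$ and is discrete below $(M+\mu)^2$. The $n$-boson probability in the ground state $\psi$ decays at least geometrically in $n$.

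**(iii)** If $m^2>m_c^2$, then for all large $\mu_1$

$$M^2(\mu_1)\equiv\lim_{\Lambda\to\infty}\lim_{\Gamma\to\infty}M^2_{\Lambda,\Gamma}=M^2+O(\mu_1^{-1/4}).\tag{2.5}$$

The normalized eigenvectors also converge. As $\Gamma\to\infty$, expectation values of bounded continuous functions of the momenta and types converge. The other two limits hold in norm, and $\|\psi(\mu_1)-\psi\|=O(\mu_1^{-1/4})$. At fixed $\mu_1$, truncation to $N$ bosons raises $M^2(\mu_1)$ by $O(\rho^N)$ for some $\rho<1$.

**(iv)** If $m^2<m_c^2$, then

$$\lim_{\mu_1\to\infty}\limsup_{\Lambda\to\infty}\limsup_{\Gamma\to\infty}M^2_{\Lambda,\Gamma}=-\infty.$$

### C. The zero-norm basis

Let $N_1$ count PV bosons. Conjugation by $i^{N_1}$ turns $V$ into $V_++V_-$, where

$$V_+=g(a_0^\dagger+a_1^\dagger),\qquad V_-=g(a_0-a_1).$$

We use this form from now on. Define $\alpha=(a_0+a_1)/\sqrt2$ and $\beta=(a_0-a_1)/\sqrt2$. These modes are orthonormal in our norm and have zero norm in the indefinite metric $J=(-1)^{N_1}$. In terms of them,

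$$V=\sqrt2\,g(\alpha^\dagger+\beta),$$

$$H_b=\int d\nu\left[\frac{\omega_0+\omega_1}{2}(\alpha^\dagger\alpha+\beta^\dagger\beta)-\frac{\omega_1-\omega_0}{2}(\alpha^\dagger\beta+\beta^\dagger\alpha)\right].\tag{2.6}$$

Since $\omega_1>\omega_0$, every off-diagonal element of $H$ is nonpositive. A boson is emitted as $\alpha$ and must become $\beta$ before it is absorbed. This conversion performs the PV subtraction without any cancellation of signs.

The set (2.4) is closed under absorption of a boson. Every basis state can therefore be reached from $\Omega$, and can reach $\Omega$, through nonzero matrix elements. For large $b$, the DLCQ matrix $b-H$ is nonnegative and irreducible, with positive diagonal.

By the Perron–Frobenius theorem, its spectral radius is a simple eigenvalue that strictly dominates all others in modulus. It is the only eigenvalue with a nonnegative eigenvector, and that eigenvector is strictly positive. The spectral radius of a principal submatrix is no larger. This proves (i), with or without a limit on the boson number.

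## III. THE CONTINUUM THEORY

Inequalities between vectors or operators now refer to their entries in the $\alpha,\beta$ basis. For states without PV bosons, $u\ge0$ just means that the amplitudes are nonnegative. Positivity of a quadratic form will be called positive definiteness.

### A. The resolvent

With $\psi=x^{1/2}u$, the equation $H\psi=s\psi$ becomes $(D-V)u=0$, where

$$D=m_0^2+p^2+x(H_b-s).$$

For real $s$, Eq. (2.6) gives $e^{-\tau D}\ge0$. We may therefore define, with values in $[0,\infty]$,

$$R=\int_0^\infty e^{-\tau D}d\tau,\qquad G(s,m^2)=\sum_{n\ge0}R(VR)^n.\tag{3.1}$$

Call $(s,m^2)$ *stable* if $G(s,m^2)$ is a bounded operator.

Write $G'=G(s',m'^2)$ and $\delta=m'^2-m^2+(s-s')x$. If $\delta\ge0$, rearrangement of nonnegative terms gives

$$G=\sum_{l\ge0}G'(\delta G')^l.\tag{3.2}$$

Stability is thus preserved when $s$ decreases or $m^2$ increases. The stable set is open, and $\|G\|$ diverges on approach to an unstable point.

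Let $F$ be a set of boson momenta of finite measure on which $y$ is bounded away from zero. A subscript $F$ restricts all vertex integrals to $F$. Only boundedly many bosons fit in $F$, so $V_F$ is bounded. Whenever $G_F$ is bounded, the identities $G_F=R+RV_FG_F=R+G_FV_FR$ show that $G_F=(D-V_F)^{-1}$.

At a stable point, monotone convergence gives $G_F\to G$ strongly as $F$ increases to all momenta. Any two stable points therefore obey

$$G-G'=G\,\delta\,G'=G'\delta\,G.\tag{3.3}$$

### B. Mass renormalization

Take $s\le0$ and $m^2=\lambda>0$, and write $D=E+c$. Normal ordering gives

$$V_-E^{-1}V_+=\sigma+X,\qquad X=g^2\sum_{j,j'}(-1)^{j'}X_{jj'}.$$

Here $\sigma$ is the one-loop self-energy. In $X_{jj'}$ a boson of type $j$ is emitted and a different boson, of type $j'$, is absorbed. The Appendix shows that $\sigma=c-\gamma(\ell_0-\ell_1)$, where the multiplication operators $\ell_j$ depend only on $E$, $\lambda$ and $\mu_j$. It also gives, with $\epsilon_j=\lambda^{-1/8}\mu_j^{-1/4}$,

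$$\|a_jE^{-3/4}\|\le\epsilon_j,\qquad\|E^{-1/4}X_{jj'}E^{-1/4}\|\le\epsilon_j\epsilon_{j'},\qquad\|\ell_jE^{-1/2}\|\le\frac2{\mu_j}.\tag{3.4}$$

The first two bounds also hold with vertices restricted to $F$, and those operators and their adjoints converge strongly as $F$ increases. In addition, $\|\sigma-\sigma_F\|\le c$ and $\sigma_F\to\sigma$ strongly.

We now use the identity

$$D-V_F-(\sigma-\sigma_F)=(E-V_{-,F})E^{-1}(E-V_{+,F})+\gamma(\ell_0-\ell_1)-X_F.\tag{3.5}$$

Define

$$U_-=E^{-1/4}V_-E^{-3/4},\qquad U_+=E^{-3/4}V_+E^{-1/4},$$

$$Y=(1-U_+)^{-1}E^{-1/2}(1-U_-)^{-1},\qquad T=E^{-1/4}[\gamma(\ell_0-\ell_1)-X]E^{-1/4}.$$

By (3.4), $\|U_\pm\|\le2g\epsilon_0\lambda^{-1/4}$ and $\|T\|\le4\gamma/\mu+4g^2\epsilon_0^2$. Hence there is a $\lambda_0(g,\mu)$, independent of $\mu_1$ and $s$, such that for $\lambda\ge\lambda_0$

$$\|U_\pm\|\le\tfrac12,\qquad\|Y\|\le4\lambda^{-1/2},\qquad\|Y\|\,\|T\|\le\tfrac12.$$

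The operator

$$\mathcal G(s,\lambda)=E^{-1/4}(1+YT)^{-1}YE^{-1/4}\tag{3.6}$$

then has norm at most $8/\lambda$, is injective, and has dense range. Its restricted version is the inverse of (3.5) and converges strongly to it. It follows that $\mathcal G$ obeys (3.3).

We claim that $G=\mathcal G$. For $\lambda\ge\lambda_1=\max(\lambda_0,16c)$, a Neumann series removes $\sigma-\sigma_F$ from (3.5). Thus $(D-V_F)^{-1}$ has norm at most $16/\lambda$ and tends strongly to $\mathcal G$.

The series $G_F$ converges for very large $\lambda$ and equals this inverse as long as it is bounded. Its norm would have to diverge where it first failed, so it is bounded for all $\lambda\ge\lambda_1$. Monotone convergence gives $G=\mathcal G$ there. By (3.3), the two agree at every stable point with $\lambda\ge\lambda_0$. The same divergence argument shows that all these points are stable.

We can now define a closed operator $L$ by $(L+\lambda)^{-1}=G(0,\lambda)$. At every stable point,

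$$G(s,m^2)=(L-sx+m^2)^{-1}.\tag{3.7}$$

Let $G^0$ be (3.6) with $a_1$, $a_1^\dagger$ and $\ell_1$ deleted from $U_\pm$ and $T$. It is self-adjoint and positive definite, and PV bosons enter it only as spectators. By (3.4),

$$\|G(s,\lambda)-G^0(s,\lambda)\|\le C\mu_1^{-1/4}\qquad(s\le0,\ \lambda\ge\lambda_0).\tag{3.8}$$

The restriction $G_\infty$ of $G^0$ to $N_1=0$ is independent of $\mu_1$. It inherits nonnegativity and (3.3) from (3.8). It therefore defines, through (3.7), a self-adjoint operator $L_\infty$ that is bounded below. The critical value in Sec. II B is

$$m_c^2=-\inf\operatorname{spec}L_\infty.\tag{3.9}$$

For $\mu_1=\infty$, call a point stable if $L_\infty-sx+m^2$ has a positive lower bound. Its inverse is then nonnegative. To see this, expand first in $sx$ at large $\lambda$ if $s>0$, and then in $\lambda-m^2$. The second expansion converges by the spectral theorem. The rest of this section applies to both finite and infinite $\mu_1$.

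### C. Spectator bosons

Let $\kappa$ be a nonempty list of bosons of definite types and momenta, and let $a(\kappa)$ be the product of their annihilation operators. Denote their total transverse momentum by $q_\kappa$, their energy by $\omega_\kappa$, and the remaining longitudinal fraction by $x_\kappa$.

For the other bosons substitute $y=x_\kappa\hat y$ and $q=\hat q-\hat yq_\kappa$. This boost preserves $d\nu$, and it gives

$$p^2+x(H_b-s)=\hat p^2+\hat x(\hat H_b-s_\kappa),\qquad s_\kappa=x_\kappa(s-\omega_\kappa)-q_\kappa^2.\tag{3.10}$$

We use it to regard $a(\kappa)u$ as a vector in the original space.

If $(L-sx+m^2)u=v$, with $s$ complex, then for almost every $\kappa$

$$(L-s_\kappa x+m^2)\,a(\kappa)u=a(\kappa)v+g\sum_{k\in\kappa}\theta\,a(\kappa\setminus k)u.\tag{3.11}$$

Here $\theta$ restricts to configurations that leave room for $k$ and then boosts. It is a nonnegative contraction that preserves the bare component.

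To prove this pull-through formula, first take $s=0$ and $m^2=\lambda_1$. With vertices restricted to $F$, it follows by commuting $a(\kappa)$ through $D-V_F$, with a factor $1_F(k)$ in the sum. Solve that equation for $a(\kappa)u_F$, where $u_F=G_Fv$.

Since $s_\kappa\le0$, the inverses that occur converge strongly by Sec. III B. The map $u\mapsto a(\cdot)u$ is bounded into $L^2$ on each region $y_i>\varepsilon$, because fewer than $1/\varepsilon$ bosons fit there. We can thus pass to the limit almost everywhere along a subsequence. Other values of $s$ and $m^2$ follow by moving the bounded term $(\lambda_1-m^2+sx)u$ into $v$. The case $\mu_1=\infty$ follows in the same way from (3.8).

For $M'\ge0$ we have $(M'+\mu)^2\le M'^2/x_\kappa+\mu^2/(1-x_\kappa)$. Since $\omega_\kappa\ge\mu^2/(1-x_\kappa)$,

$$\operatorname{Re}s\le(M'+\mu)^2\quad\Longrightarrow\quad\operatorname{Re}s_\kappa\le M'^2.\tag{3.12}$$

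If $(0,m^2)$ is stable and $s\le0$, we also have

$$G\Omega>0,\qquad G^\dagger\Omega>0\quad\text{almost everywhere.}\tag{3.13}$$

For finite $\mu_1$, the terms $R(V_+R)^n\Omega$ are strictly positive in their sectors, and $G^\dagger=JGJ$, where $J$ exchanges $\alpha$ and $\beta$. For $\mu_1=\infty$, use induction on the boson number in (3.11), together with $\langle\Omega,G_\infty(s_\kappa,m^2)\Omega\rangle>0$.

### D. The dressed nucleon

Assume that $(0,m^2)$ is stable, and abbreviate $G(s,m^2)$ to $G(s)$. Define the Hamiltonian and the number $M^2$ by

$$H^{-1}=x^{1/2}G(0)x^{1/2},\qquad M^2=\sup\{s:(s,m^2)\text{ is stable}\}.$$

Then $0<M^2<\infty$, and $\|G(s)\|\to\infty$ as $s\uparrow M^2$. Equation (3.3) gives $(H-s)^{-1}=x^{1/2}G(s)x^{1/2}$.

The inverse (3.7) exists and is analytic for $\operatorname{Re}s<M^2$. For finite $\mu_1$ this follows from $|R(s)|\le R(\operatorname{Re}s)$ and continuation of (3.3). For $\mu_1=\infty$ the real part of the operator has a positive lower bound.

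*The gap.* Let $u=G(s)v$. Iterate (3.11) and take the bare component. The result is

$$\sqrt{n!}\,u_n(\kappa)=w_\kappa(s)\,u+\sum_{\emptyset\ne\kappa'\subseteq\kappa}w_{\kappa\kappa'}(s)\,a(\kappa')v.\tag{3.14}$$

Each functional $w$ is a finite sum of products of $\langle\Omega|$, factors $g\theta$, and resolvents $G(s_{\kappa''})$. By (3.12), the $w$ are analytic in the larger half-plane $\operatorname{Re}s<(M+\mu)^2$. They are bounded on compact sets of $s$ and $\kappa$.

Let $\chi_r$ project onto $(\lambda_0+p^2)/x+H_b\le r$. This set is compact, has finite measure and meets finitely many sectors. Equation (3.14) therefore reads

$$\chi_rG(s)=A(s)G(s)+B(s),$$

where $A$ is Hilbert–Schmidt, $B$ is bounded, and both are analytic in the larger half-plane. Substitution in (3.3) gives

$$\bigl[1-sG(0)x(1-\chi_r)-sG(0)xA(s)\bigr]G(s)=G(0)+sG(0)xB(s).\tag{3.15}$$

Take $E$ at $s=0$ and $\lambda=\lambda_0$. By (3.3) and (3.6), $G(0)E^{1/4}$ is bounded. Since $xE^{-1/4}\le(E/x)^{-1/4}$ as functions, $\|G(0)x(1-\chi_r)\|\le Cr^{-1/4}$.

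Intersect the half-plane with any disk centered at zero, and take $r$ large. The bracket in (3.15) is then an invertible operator minus a compact one, and it equals 1 at $s=0$. By the analytic Fredholm theorem [11], the inverse of such an analytic family is meromorphic, with finite-rank principal parts. The same follows for $G(s)$. Thus the spectrum of $H$ is discrete for $\operatorname{Re}s<(M+\mu)^2$, and $M^2$ is a pole.

*Simplicity.* Let the pole have order $l$, and let $P=\lim_{s\uparrow M^2}(M^2-s)^lG(s)\ge0$. Equation (3.3) gives

$$P=M^2G(0)xP=M^2PxG(0).$$

For $v>0$, the vectors $u=Pv$ and $w=P^\dagger v$ are nonnegative and nonzero. By (3.13) their bare components are positive. A second use of (3.13) gives $u,w>0$, so $PxP\ne0$. Comparison of pole orders in $dG/ds=GxG$ now gives $l=1$.

Any solution of $u'=M^2G(0)xu'$ obeys $|u'|\le M^2G(0)x|u'|$. Pairing with $xw$ forces equality. Hence a nonzero solution has a nonzero bare component, and the solutions form a one-dimensional space. The residue has rank one and a positive bare matrix element.

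*Decay in boson number.* Let $\hat N$ count all bosons. Conjugation of (3.6) by $z^{\hat N}$ only replaces $U_\pm$ by $z^{\pm1}U_\pm$. Therefore $z^{\hat N}H^{-1}z^{-\hat N}$ extends analytically from $|z|=1$ to an annulus.

So does $z^{\hat N}\Pi\Omega$, where $\Pi$ is the spectral projection for $M^2$. Its Laurent coefficients are the Fock components of the ground state $\Pi\Omega\ne0$, and Cauchy's estimate shows that they decay geometrically. For $\mu_1=\infty$, this completes the proof of (ii).

## IV. DLCQ APPLIED TO THE MODEL

In Secs. IV A and IV B, $\mu_1$ is any finite mass for which $(0,m^2)$ is stable, and $M^2$ means $M^2(\mu_1)$. Every $\mu_1>\mu$ qualifies if $m^2\ge\lambda_0$. Section IV C shows that all large $\mu_1$ qualify if $m^2>m_c^2$.

### A. Cutoff and Fock truncation

Let $Q=1-|\Omega\rangle\langle\Omega|$ and $W=QRV$. Define the nonnegative series

$$u(s)=\sum_{n\ge0}W^n\Omega,\qquad\Sigma(s)=\langle\Omega,Vu(s)\rangle,\qquad G_Q(s)=\sum_{n\ge0}W^nQR.$$

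Sort the terms of (3.1) by their visits to $\Omega$. With $G_{00}=\langle\Omega,G\Omega\rangle$, we obtain for $s<M^2$

$$G_{00}=\frac1{m_0^2-s-\Sigma},\qquad u=\frac{G\Omega}{G_{00}},\qquad G_Q=G-\frac{G|\Omega\rangle\langle\Omega|G}{G_{00}}.\tag{4.1}$$

The rank-one pole cancels in $u$, $\Sigma$ and $G_Q$, so all three are analytic near $M^2$.

Expand each series about a point $s_2<M^2$. The coefficients of the powers of $s-s_2$ are nonnegative, so the series equals its Taylor series for $s\ge s_2$. For $s_2$ close to $M^2$, the radius of convergence reaches beyond $M^2$. All three original series therefore converge at some $s_1$ with

$$M^2<s_1<(M+\mu)^2.$$

The cutoff (2.4) only restricts nonnegative integrands. Hence $\Sigma_\Lambda\uparrow\Sigma$, and $u_\Lambda\uparrow u$ in norm, for $s\le s_1$. The function $m_0^2-s-\Sigma_\Lambda(s)$ has slope at most $-1$. For large $\Lambda$ it has one root $M_\Lambda^2<s_1$, and $M^2_\Lambda\downarrow M^2$. The eigenvectors converge in norm, because

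$$u_\Lambda(M^2)\le u_\Lambda(M_\Lambda^2)\le u(M_\Lambda^2).$$

The same reasoning applies to a truncation at $N$ bosons, for large $N$. It gives

$$0\le M_N^2-M^2\le\Sigma(M^2)-\Sigma_N(M^2).$$

Only terms of order $g^{2N+2}$ and higher contribute on the right.

To bound them, vary $g$ at fixed $m_0^2$. For large $\lambda$, (3.6) is norm continuous in $g$. By (3.2) and openness, stability is equivalent to $(\lambda-m^2)G(0,\lambda)$ having spectral radius below 1. That condition persists under a small change of $g$, as do the isolated pole and its nonzero bare residue. The disk of analyticity of $\Sigma$ therefore persists too.

Consequently the series for $\Sigma$ at the original $M^2$ still converges for some $g'>g$. The truncation error is $O((g/g')^{2N})$.

### B. Discretization

At fixed $\Lambda$, each term of the DLCQ series is a Riemann sum. Its integrand is bounded, compactly supported and continuous off a null set. Each term thus converges, uniformly on compact intervals of $s\le s_1$. We need a bound on the tails that is uniform in $\Gamma$.

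Work at $s=s_1$. Let $Z$ be the open set of configurations with at least one boson on which the left side of (2.4) is below $4\Lambda^2$. Choose a continuous function $0\le\eta\le1$ with compact support in $Z$, equal to 1 on the part of $Z$ where (2.4) holds. On bounded functions on $Z$ define

$$Sf=W(\eta f)|_Z.$$

Let $\mathbf 1$ have all its $\alpha,\beta$ components equal to 1 on $Z$ and to zero elsewhere. Since $\mathbf 1\le CR\mathbf 1$,

$$f_*\equiv\sum_{n\ge0}S^n\mathbf 1\le C\,G_Q\mathbf 1.$$

By (4.1) and analytic continuation, $(L-s_1x+m^2)G_Q\mathbf 1$ equals $\mathbf 1$ plus a multiple of $\Omega$. Equation (3.14) applies to this vector and shows that $G_Q\mathbf 1$ is essentially bounded on $Z$. The partial sums of $f_*$ are continuous, so $\mathbf 1\le f_*\le C_*\mathbf 1$ everywhere on $Z$.

It follows that $Sf_*=f_*-\mathbf 1\le(1-1/C_*)f_*$. Hence $\|S^{n_0}\|_\infty\le1/4$ for some $n_0$.

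Let $S_\Gamma$ be $S$ with its integrals replaced by grid sums. For fixed $n$, $S_\Gamma^n\mathbf 1\to S^n\mathbf 1$ uniformly on $Z$, since the integrands are uniformly continuous and compactly supported. The supremum norm of a nonnegative operator is attained on $\mathbf 1$. On all sufficiently fine grids, therefore,

$$\|S_\Gamma^n\|_\infty\le C\,2^{-n/n_0}.\tag{4.2}$$

The operator $S_\Gamma$ dominates the cut-off, discretized $W$ on $Z$ for every $s\le s_1$. The first term $W\Omega$ is bounded on $Z$. Thus (4.2) controls the tails, and $\Sigma_{\Lambda,\Gamma}\to\Sigma_\Lambda$. The roots of $m_0^2-s=\Sigma_{\Lambda,\Gamma}(s)$ converge to $M_\Lambda^2$.

At such a root, $x^{1/2}u_{\Lambda,\Gamma}$ is a nonnegative eigenvector of the DLCQ matrix. By Sec. II C the root is $M^2_{\Lambda,\Gamma}$. Norms and expectation values are double series of Riemann sums with the same geometric bound, so they converge as well.

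### C. Infinite Pauli–Villars mass

Let $m^2>m_c^2$, and fix $\lambda>\max(\lambda_0,m^2)$. By (3.10), $G^0(0,\lambda)$ acts as $G_\infty(s_\kappa,\lambda)$, with $s_\kappa\le0$, when PV spectators $\kappa$ are present. Hence

$$\|G^0(0,\lambda)\|=\frac1{\lambda-m_c^2}<\frac1{\lambda-m^2}.$$

By (3.8), the expansion (3.2) in powers of $\lambda-m^2$ converges for all large $\mu_1$. So $(0,m^2)$ is stable, and $G(0,m^2)$ differs by $O(\mu_1^{-1/4})$ from the corresponding sum $G^0(0,m^2)$.

The operator $G^0(0,m^2)E^{1/4}$ is bounded uniformly in $\mu_1$. On states with a PV boson we have $H_b\ge\mu_1^2$, so $E^{-1/4}x^{1/2}$ has norm at most $\mu_1^{-1/2}$ there. We conclude that

$$\bigl\|H^{-1}-(H_\infty^{-1}\oplus0)\bigr\|=O(\mu_1^{-1/4}).\tag{4.3}$$

The limiting operator is self-adjoint, and its largest eigenvalue $1/M^2$ is simple and isolated. The eigenvalue of $H^{-1}$ of largest modulus is $1/M^2(\mu_1)$. Perturbation theory for an isolated eigenvalue now gives both rates in (iii), which is thereby proved.

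The physical mass can replace $m^2$ as the input. It is continuous in $m^2$, and $x\le1$ gives $M^2(m^2+d)\ge M^2(m^2)+d$ for $d>0$. Each $M$ above its limiting value at $m_c^2$ is therefore obtained from exactly one $m^2$.

### D. Below the critical mass

We first show that

$$\|G_\infty(s,\lambda)\|\ge\|G_\infty(0,\lambda)\|=\frac1{\lambda-m_c^2}\qquad(s\le0).\tag{4.4}$$

Given $\varepsilon>0$, choose a normalized $f(k)\ge0$ supported where $y>1/2$ and $s_k\ge-\varepsilon$. This is possible near $y=1$, $q=0$. For a unit vector $u\ge0$, define $v$ by $a_0(k)v=f(k)u$ for $y>1/2$, with $v=0$ when no such boson is present.

At most one boson can have $y>1/2$, so $\|v\|=1$. Dropping the nonnegative last term of (3.11) gives

$$\langle v,G_\infty(s,\lambda)v\rangle\ge\int d\nu\,f^2\langle u,G_\infty(s_k,\lambda)u\rangle\ge\langle u,G_\infty(-\varepsilon,\lambda)u\rangle.$$

Take the supremum over $u$ and let $\varepsilon\to0$. This proves (4.4).

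Now let $m^2<m_c^2$ and fix $s<0$. Suppose that $\Sigma(s)\le m_0^2-s$ along a sequence $\mu_1\to\infty$. Summing the geometric series over visits to $\Omega$ gives $G_{00}(s-1,m^2)\le1$. Equations (3.2) and (3.8) then imply, for $\bar G=G_\infty(s-1,\lambda)$ and every $l$,

$$\langle\Omega,\bar G^{\,l+1}\Omega\rangle\le(\lambda-m^2)^{-l}.$$

Because $\bar G\ge0$, the same bound holds, up to a constant, with $\Omega$ replaced by any $v$ satisfying $|v|\le C\bar G\Omega$. These vectors are dense by (3.13). The spectral theorem gives $\|\bar G\|\le1/(\lambda-m^2)$, which contradicts (4.4).

Thus $\Sigma(s)>m_0^2-s$ for all large $\mu_1$, where $\Sigma$ may be infinite. Finitely many terms, with a sufficiently large cutoff, already satisfy this inequality. So do their Riemann sums on all fine grids, and the DLCQ series (3.1) then diverges.

If $s<M^2_{\Lambda,\Gamma}$, the positive eigenvector would obey $RVu=u-(M^2_{\Lambda,\Gamma}-s)Rxu<u$, and that series would converge. Hence $M^2_{\Lambda,\Gamma}\le s$. Since $s<0$ was arbitrary, (iv) follows.

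## V. CONCLUSION

In the one-nucleon sector of quenched scalar Yukawa theory, the PV field that regulates perturbation theory also regulates the full eigenvalue problem. With the one-loop counterterm (2.3), the DLCQ ground state converges at every coupling and for every $m^2>m_c^2$. The negative-metric particles disappear from the limiting state, and the limiting Hamiltonian generates unitary evolution. By (iv), the range of $m^2$ cannot be enlarged, apart from the endpoint, which we have not decided.

The sign structure (2.6) also supplies a variational property for the non-Hermitian problem. Cutoffs and Fock truncations that treat both bosons alike give upper bounds on the lowest mass, and these bounds improve monotonically.

The limits were taken in the order grid, cutoff, PV mass, and the exponent in (2.5) is not claimed to be optimal. Because pairs are omitted, we make no claim of full Lorentz invariance. Spinor Yukawa theory and gauge theories are not covered, since their vertices lack the fixed sign used here.

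## APPENDIX: OPERATOR BOUNDS

Here bosons have definite types, and inequalities are between ordinary functions. Fix a configuration and put $h=H_b-s\ge0$, so that $E=\lambda+p^2+xh$. Adding a boson of type $j$ with $y=tx$, $0<t<1$, changes $E$ to

$$E_k=\Delta_j+\frac{(q-tp)^2}{t},\qquad\Delta_j=\lambda+(1-t)\Bigl(E-\lambda+\frac{\mu_j^2}{t}\Bigr).\tag{A1}$$

*The basic integral.* Uniformly in the configuration,

$$\int_{y<x}d\nu\,\Bigl(1+\frac h{\omega_j}\Bigr)E_k^{-3/2}\le\epsilon_j^2.\tag{A2}$$

Omit the factor $1/16\pi^3$. The first term is $2\pi\int_0^1\Delta_j^{-1/2}dt$. Since $\Delta_j\ge\lambda$ and $\Delta_j\ge(1-t)\mu_j^2$, it is at most $(8\pi/3)\epsilon_j^2$. The second term is at most

$$\int_0^1\frac{xh\,dt}{[\lambda+(1-t)xh]^{7/6}}\int\frac{d^2q}{(\mu_j^2+q^2)[\lambda+(q-tp)^2]^{1/3}}.$$

Hölder's inequality with exponents $4/3$ and $4$ bounds the inner integral by $3\pi\mu_j^{-1/2}\lambda^{-1/12}$. The outer integral is at most $6\lambda^{-1/6}$. Since $8\pi/3+18\pi<16\pi^3$, (A2) follows.

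*The vertex.* The boson energies in a configuration sum to at most its value of $H_b-s$. Symmetry of the amplitudes therefore gives, for $b\ge0$,

$$\int d\nu\,\Bigl\|\Bigl(\frac{\omega_j}{h+\omega_j}\Bigr)^{1/2}E_k^{\,b}\,a_j(k)u\Bigr\|^2\le\|E^bu\|^2.\tag{A3}$$

The Cauchy–Schwarz inequality, with (A2) and with $b=3/4$ in (A3), yields $\|a_ju\|\le\epsilon_j\|E^{3/4}u\|$.

*The exchange term.* Let $E_{kk'}$ be the value of $E$ with two added bosons. Then

$$\langle u,X_{jj'}v\rangle=\int d\nu\,d\nu'\,\bigl\langle a_j(k)u,\;1_{y+y'<x}\,E_{kk'}^{-1}\,a_{j'}(k')v\bigr\rangle.$$

Set $\zeta_j(k)=(1+h/\omega_j)E_k^{-1/2}$. Apply Hölder's inequality with exponents $3$ and $3/2$. Then use (A2), once for the original configuration and once with $k$ added. This gives

$$\int_{y'<x-y}d\nu'\,\zeta_{j'}(k')E_{kk'}^{-1}\le\epsilon_{j'}^2.$$

Now apply Cauchy–Schwarz with the weights $\zeta_{j'}(k')/\zeta_j(k)$ and its reciprocal. With $b=1/4$ in (A3), we obtain

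$$|\langle u,X_{jj'}v\rangle|\le\epsilon_j\epsilon_{j'}\|E^{1/4}u\|\,\|E^{1/4}v\|.$$

The kernels of $a_j$ and $X_{jj'}$ are nonnegative. Restriction to $F$ therefore preserves both bounds, and dominated convergence gives the strong limits used in Sec. III B.

*The self-energy.* From (A1),

$$\sigma=g^2\int_{y<x}d\nu\,\bigl(E_k^{-1}|_{j=0}-E_k^{-1}|_{j=1}\bigr)=\gamma\int_0^1\ln\frac{\Delta_1}{\Delta_0}\,dt=c-\gamma(\ell_0-\ell_1),$$

where

$$\ell_j=\int_0^1\ln\Bigl[1+\frac{t}{\mu_j^2}\Bigl(E-\lambda+\frac{\lambda}{1-t}\Bigr)\Bigr]dt.$$

The argument of the logarithm is at most $1+E/[(1-t)\mu_j^2]$. The inequality $\ln(1+z)\le\sqrt z$ gives $0\le\ell_j\le2E^{1/2}/\mu_j$.

Finally, $\ell_1\le\ell_0$ and the integrand of $\sigma$ is positive. Hence $0\le\sigma_F\le\sigma\le c$, and $\sigma_F\to\sigma$ pointwise and therefore strongly.

## REFERENCES

[1] H.-C. Pauli and S. J. Brodsky, Phys. Rev. D **32**, 1993 (1985); **32**, 2001 (1985).

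[2] S. J. Brodsky, J. R. Hiller and G. McCartor, Phys. Rev. D **58**, 025005 (1998), hep-th/9802120.

[3] S. J. Brodsky, J. R. Hiller and G. McCartor, Phys. Rev. D **60**, 054506 (1999); **64**, 114023 (2001); Ann. Phys. **321**, 1240 (2006).

[4] S. J. Brodsky, J. R. Hiller and G. McCartor, Ann. Phys. **296**, 406 (2002); see also hep-th/0209028.

[5] J. R. Hiller, arXiv:1010.0028; arXiv:1606.08348.

[6] Y. Li, V. A. Karmanov, P. Maris and J. P. Vary, arXiv:1504.05233. The renormalization scheme is that of V. A. Karmanov, J.-F. Mathiot and A. V. Smirnov, Phys. Rev. D **77**, 085028 (2008).

[7] J. Lampart and J. Schmidt, arXiv:1803.00872.

[8] J.-P. Eckmann, Commun. Math. Phys. **18**, 247 (1970); J. Schmidt, arXiv:1810.03313.

[9] L. Gross, J. Funct. Anal. **10**, 52 (1972); J. Fröhlich, Fortschr. Phys. **22**, 159 (1974).

[10] S. Weinberg, Phys. Rev. **133**, B232 (1964); T. N. Dam and J. S. Møller, *Spin-boson type models analyzed using symmetries*, Kyoto J. Math. **60** (2020).

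[11] M. Reed and B. Simon, *Methods of Modern Mathematical Physics* (Academic Press), Vol. I, Theorem VI.14, and Vol. IV, Theorem XIII.13.
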